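# Spectral Stability and Exponential Instability of an Ideal Fluid Flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a smooth steady solution of the three-dimensional incompressible Euler equations in an infinite channel. The spectrum of its linearization on the energy space is exactly the imaginary axis, yet the linearized group grows exponentially. The flow can be taken arbitrarily $C^1$-close to a parallel shear flow. Exponential growth occurs even for initial data that lie in every Sobolev space.

Let $L$ generate a strongly continuous semigroup, and put
$$s(L)=\sup\operatorname{Re}\sigma(L),\qquad \omega(L)=\lim_{t\to\infty}t^{-1}\log\|e^{tL}\|.$$
The principle of linear stability asserts that $s(L)\le0$ implies $\omega(L)\le 0$. For positive semigroups on $L_p$ it is a theorem of Weis [We]. Montgomery-Smith [M] gave a short proof, and showed that even in this class the spectrum need not determine dichotomy. The principle fails for general semigroups [Z], and for a first order perturbation of the wave equation [R].

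One of its oldest uses is in the stability theory of an ideal fluid. For the Euler equations on the two-dimensional torus, Latushkin and Vishik [LV] justified it by proving that $s(L)=\omega(L)$. In three dimensions they obtained a lower bound for $s(L)$, which gives equality under further conditions. The essential spectrum of the three-dimensional group is described in [V] and [S], and the latter records the spectral mapping problem as open. Gallay and Smets [GS] proved subexponential growth for a class of spectrally stable vortex columns.

We shall show that the principle is false for the three-dimensional Euler equations. We know of no earlier steady Euler flow with $s(L)=0<\omega(L)$.

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$. A small smooth function $b$ on $\mathbb T\times\mathbb R$, called a *wall*, defines the channel
$$\Omega_b=\{(x,y,z)\in\mathbb T\times\mathbb R^2:\ b(x,z)<y<1\}.$$
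A field is *solenoidal* if it is divergence free and tangent to the boundary. Let $L^2_\sigma$ be the space of solenoidal fields in $L^2=L^2(\Omega_b;\mathbb C^3)$, and let $P$ be the orthogonal projection onto it. Then $Q=I-P$ projects onto the gradients of single-valued functions.

A smooth real solenoidal field with $\operatorname{curl}u=\kappa u$, where $\kappa>0$ is a constant, is a *Beltrami flow*. It is a steady solution of the unforced Euler equations, with pressure $-|u|^2/2$. Write $A=\nabla u=(\partial_ju_i)$. The linearized Euler operator is
$$Lv=-P(u\cdot\nabla v+Av),\qquad D(L)=\{v\in L^2_\sigma:\ u\cdot\nabla v\in L^2\}.$$
The flat channel $\Omega_0$ carries the parallel Beltrami flow
$$u_0=\kappa^{-1}(-\sin\kappa y,\ 0,\ \cos\kappa y).$$

**Theorem 1.** *Fix a sufficiently small $\kappa>0$. For every $\delta>0$ there are a wall $b$, a Beltrami flow $u\in C^\infty(\overline{\Omega}_b)$, and numbers $c,\mu>0$ such that*
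$$|b|+|\nabla b|\le\delta,\qquad |u-u_0|+|\nabla u-\nabla u_0|\le\delta,$$
*both $b$ and $u-u_0$ tend to zero as $|z|\to\infty$, and*
$$\sigma(L)=i\mathbb R,\qquad \|e^{tL}\|\ge c\,e^{\mu t}\quad(t\ge0).$$

The wall has a single narrow corrugation running along the channel. Above it lies an eddy of elliptical cross-section, in which short waves grow exponentially. The flow is fast enough to sweep every disturbance downstream, so the instability is convective in the sense of [HM], and unstable spectrum could only come from the ends of the channel. Towards the ends the eddy shrinks. Its growth rate does not tend to zero, but the frequencies that it amplifies go to infinity. This plays the part of the large imaginary shifts in the direct sums of [Z] and [M].

Both the infinite length of the channel and the shrinking of the eddy are used. We claim no uniform bound on $\nabla^2u$, and the theorem does not decide the question on a compact domain.

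We first record how the group is obtained. Let $u$ be a Beltrami flow with $u$ and $A$ bounded, and let $\Phi_t$ be its flow map. The operator $\mathcal T=u\cdot\nabla+A^{\top}$ generates on $L^2$ the pull-back group $h\mapsto D\Phi_t^{\top}\,h\circ\Phi_t$, which preserves gradients. Hence the adjoint group preserves $L^2_\sigma$. It is the push-forward of vector fields, with generator $\mathcal T^*=-u\cdot\nabla+A$. Since $L=\mathcal T^*-2PA$ on $D(L)$, the operator $L$ generates a group. The energy identity gives $\|e^{tL}\|\le e^{\|A\|_\infty|t|}$.

It is convenient to use the impulse form of the equations (compare [O]), whose generator on $L^2$ is
$$M=-\mathcal T-\kappa\,u\times P.$$
Its group preserves gradients, and so induces a group $Pe^{tM}$ on $L^2_\sigma$. Since $(A-A^\top)v=\kappa u\times v$, the induced generator extends $L$, and therefore equals $L$. Thus
$$e^{tL}P=Pe^{tM}.\tag{1}$$

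The proof of Theorem 1 rests on several lemmas. The first is a form of the familiar exponential decay of pressure in a pipe. For walls, $b_j\to b$ will mean that $b_j\to b$ locally uniformly and $\nabla b_j\to\nabla b$ locally in measure. Fields on different channels are compared by extending them by zero. A superscript $0$ refers to the flat channel and to $u_0$.

**Lemma 2.** *There are absolute constants $\delta_0,C_0>0$ with the following property. Call a wall admissible if $|b|+|\nabla b|\le\delta_0$. For such a wall, the family $P_\gamma=e^{-\gamma z}Pe^{\gamma z}$, $\gamma\in i\mathbb R$, extends holomorphically to $|\operatorname{Re}\gamma|<3/4$, with $\|P_\gamma\|\le C_0$. If admissible walls converge, then the operators $P_\gamma$ and their adjoints converge strongly.*

*Proof.* In the flat channel take Fourier transforms in $x$ and $z$. We must bound the projection $P^0(n,\zeta)$ acting on fields $f(y)e^{inx+\zeta z}$, where $n\in\mathbb Z$ and $|\operatorname{Re}\zeta|<3/4$.

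If $n\ne0$, then $Q^0(n,\zeta)f=(inp,p',\zeta p)$, where
$$\int_0^1 \bigl(p'\bar q'+(n^2-\zeta^2)p\bar q\bigr)=\int_0^1\bigl( f_y\bar q'-(inf_x+\zeta f_z)\bar q\bigr)\qquad(q\in H^1(0,1)).$$
Here $\operatorname{Re}(n^2-\zeta^2)\ge c(n^2+|\zeta|^2)$. If $n=0$, then
$$P^0(0,\zeta)f=(f_x,\ \zeta\psi,\ -\psi'),\qquad \psi''+\zeta^2\psi=\zeta f_y-f_z',\quad\psi\in H^1_0(0,1).\tag{2}$$
Both problems are uniformly coercive. Hence $P^0(n,\zeta)$ is uniformly bounded and holomorphic in $\zeta$.

For a general wall, define $\Lambda:\Omega_0\to\Omega_b$ by $\Lambda(x,y,z)=(x,y+(1-y)b,z)$, and put
$$Jf=D\Lambda^\top f\circ\Lambda,\qquad E=\det D\Lambda\,(D\Lambda^\top D\Lambda)^{-1}=I+O(\delta_0).$$
Then $J$ maps gradients onto gradients, and $\langle f,g\rangle=\langle EJf,Jg\rangle$. Therefore
$$Q=J^{-1}\bigl(I+Q^0(E-I)\bigr)^{-1}Q^0EJ.$$
Since $J$ and $E$ commute with functions of $z$, replacing $Q^0$ by $Q^0_\gamma$ gives the extension. The Neumann series converges uniformly if $\delta_0$ is small.

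If $b_j\to b$, then $J_j^{\pm1}$ and $E_j^{\pm1}$ converge strongly, as one checks on continuous fields of compact support. So does each term of the series. Finally, $P_\gamma^*=P_{-\bar\gamma}$. ∎

Let $\chi_j$ be the indicator of $\{j\le z<j+1\}$, and let $L^2_{\rm ul}$ be the space with norm $\sup_j\|\chi_jf\|$. The next lemma adapts to an infinite channel the usual existence theory for Beltrami fields (see [YG]).

**Lemma 3.** *If $\kappa$ is below an absolute constant, then each admissible channel carries exactly one Beltrami flow $u\in L^2_{\rm ul}$ with the same flux as $u_0$ through the sections $z=\mathrm{const}$, and the same circulation as $u_0$ on the circles $\{y=1,\ z=\mathrm{const}\}$. If admissible walls converge in $C^\infty_{\rm loc}$, then the fields $u\circ\Lambda$ converge in $C^\infty_{\rm loc}(\overline\Omega_0)$.*

*Proof.* Lemma 2 gives $\|\chi_jP\chi_k\|\le Ce^{-|j-k|/2}$. So $P$ extends to $L^2_{\rm ul}$, and it is continuous for bounded $L^2_{\rm loc}$ convergence. Its values are solenoidal fields of zero flux, and the values of $Q$ are gradients.

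Moreover, $P$ fixes every solenoidal field of zero flux in $L^2_{\rm ul}$, and annihilates every gradient in $L^2_{\rm ul}$. Indeed, each such field is a bounded local limit of fields of the same kind with bounded support. In the first case, cut off the field and correct its divergence in the two end slabs, which is possible because the flux is zero. In the second, cut off the potential to its mean values on those slabs.

Put $Wv=e_y\times\int_y^1v\,dy'$. For solenoidal $v$, differentiation gives $\operatorname{curl}Wv=v$. The Piola transform $u_1=(EJ)^{-1}u_0$ is solenoidal and has the required flux. Let $c_1$ be the $x$-component of $u_0$ at $y=1$. The conditions on $u$ say that $u-u_1$ is solenoidal with zero flux, and that $u-c_1e_x-\kappa Wu$ is a gradient. Together they are equivalent to
$$u=Qu_1+P(c_1e_x+\kappa Wu).$$
For small $\kappa$ this has a unique solution in $L^2_{\rm ul}$, given by a Neumann series. By Lemma 2 and the off-diagonal bound, each term depends continuously on the wall in $L^2_{\rm loc}$. Local elliptic estimates for $\operatorname{div}u=0$, $\operatorname{curl}u=\kappa u$, with the tangency condition, give smoothness up to the boundary and the stated convergence. ∎

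We now give a criterion for spectral stability. Exponential weights are a standard way to recognize convective instability [SS]. The continuation in the weight follows Combes and Thomas [CT], and the computation for the parallel flow is a weighted version of Arnold's argument [A].

**Lemma 4.** *Let $\kappa$ be below an absolute constant, let $b$ be admissible, and let $u$ be a Beltrami flow in $\Omega_b$. Assume that*

*(i) $|u-u_0|+|\nabla u-\nabla u_0|\le1$;*

*(ii) as $|j|\to\infty$, the walls $b(x,z+j)$ tend to $0$, and $u(x,y,z+j)\to u_0$ in $C^1$ on compact subsets of $\Omega_0$;*

*(iii) for every $\eta>0$, we have $\|D\Phi_t\|_\infty\le C_\eta e^{\eta|t|}$ for all $t\in\mathbb R$.*

*Then $\sigma(L)=i\mathbb R$.*

*Proof.* Fix $\lambda$ with $\operatorname{Re}\lambda>0$, and consider
$$M_\gamma=-\mathcal T-\gamma u_z-\kappa u\times P_\gamma ,$$
where $u_z$ is the third component of $u$. We shall show that $\lambda-M_0$ is invertible.

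By (i) we have $|A|\le2$, $|\kappa u|\le2$ and $u_z\ge1/(2\kappa)$. So $\lambda-M_{1/2}$ is the skew-adjoint operator $u\cdot\nabla$ plus a bounded operator with real part at least $1/(4\kappa)-2-2C_0$. For small $\kappa$ it is therefore invertible.

By (iii), and because $u_z$ is positive and bounded, the integral
$$R_\gamma=(\lambda+\mathcal T+\gamma u_z)^{-1}=\int_0^\infty e^{-\lambda t}\,e^{-\gamma z}e^{-t\mathcal T}e^{\gamma z}\,dt$$
converges and is holomorphic in a strip $-\eta_0<\operatorname{Re}\gamma<3/4$. Here $\eta_0\in(0,3/4)$ depends on $\lambda$. On $L^2(\Omega_0)$ define
$$K_\gamma=\kappa\,P^0_\gamma J\,R_\gamma\,(u\times{})\,P_\gamma J^{-1}.$$
We have $R_\gamma(\lambda-M_\gamma)=I+\kappa R_\gamma(u\times)P_\gamma$ on the domain of $\mathcal T$, and $P_\gamma=(P_\gamma J^{-1})(P^0_\gamma J)$. Also $I+ST$ is invertible exactly when $I+TS$ is. Hence $\lambda-M_\gamma$ is invertible if and only if $I+K_\gamma$ is.

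*The operator $K_\gamma$ gains a derivative.* For divergence free $v$ we have $\operatorname{curl}(u\times v)=\mathcal T^*v$. Also $\operatorname{curl}e^{-t\mathcal T}=e^{t\mathcal T^*}\operatorname{curl}$. Integration by parts in $t$ gives, in distributions,
$$\operatorname{curl}\int_0^\infty e^{-\lambda t}e^{-t\mathcal T}(u\times v)\,dt=-v+\lambda\int_0^\infty e^{-\lambda t}e^{t\mathcal T^*}v\,dt .$$
Apply this to $v=e^{\gamma z}P_\gamma J^{-1}f$. By (iii), the right side multiplied by $e^{-\gamma z}$ has norm at most $C\|f\|$. Now $\operatorname{curl}J=EJ\operatorname{curl}$, and $P^0$ does not change curls. So $K_\gamma f$ is tangent to $\partial\Omega_0$, and its curl and divergence have norm at most $C\|f\|$. For tangent fields in the flat channel, $\|\nabla w\|^2=\|\operatorname{div}w\|^2+\|\operatorname{curl}w\|^2$. Therefore
$$\|K_\gamma f\|_{H^1(\Omega_0)}\le C\|f\|.\tag{3}$$
The same holds for the operator $K^0_\gamma$ belonging to $u_0$. The constant is allowed to depend on $\lambda$ and $\gamma$.

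*The difference $K_\gamma-K^0_\gamma$ is compact.* The blocks $\chi_j(K_\gamma-K_\gamma^0)\chi_{j+m}$ are compact by (3). Varying $\gamma$ slightly shows that their norms are at most $Ce^{-c|m|}$. So it suffices to show that, for fixed $m$, their norms tend to zero as $|j|\to\infty$.

Translate by $j$ in $z$, and call the resulting operator $K^{(j)}_\gamma$. The adjoint of each of its factors converges strongly to that of the corresponding flat factor. For $P_\gamma$, $J^{\pm1}$ and $u\times$, this follows from (i), (ii) and the proof of Lemma 2. For $R_\gamma$, test the integral formula on continuous fields with compact support in $\Omega_0$. By (ii) the flow maps converge there in $C^1$ for bounded times, and (iii) gives domination.

Hence $(K^{(j)}_\gamma-K^0_\gamma)f_j\to0$ weakly for every bounded sequence $f_j$. By (3), the convergence is strong in $L^2_{\rm loc}$. This is the required decay of the blocks.

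*The operator $I+K^0_\gamma$ is invertible for $0\le\gamma\le1/2$.* Its Fourier components $K^0(n,\zeta)$, with $\zeta=\gamma+ik$, act on $L^2(0,1)^3$ and are norm continuous in $k$. By (3) they are compact, with norm $O((1+|n|+|k|)^{-1})$. So it suffices to prove that $v+K^0(n,\zeta)v=0$ implies $v=0$.

If $(n,\zeta)=(0,0)$, then $v_y=0$ by (2), so $u_0\times v$ is parallel to $e_y$. The transport resolvent preserves such fields, and $P^0(0,0)$ annihilates them. Thus $v=0$.

Otherwise the kernel of $P^0(n,\zeta)$ consists of gradients. So $v$ is solenoidal, and $v+\kappa R^0(u_0\times v)$ is a gradient. Put
$$\ell=(in,0,\zeta),\qquad F=\ell\cdot u_0,\qquad \alpha^2=n^2-\zeta^2\ne0,\qquad \phi=v_y\in H_0^1(0,1).$$
Applying $\lambda+\mathcal T^0$, we find a function $p\in H^1(0,1)$ with
$$(\lambda+F)v+\phi\,u_0'+p\,\ell+p'e_y=0,\qquad \ell\cdot v+\phi'=0 .$$
Consequently $p'=-(\lambda+F)\phi$ and $\alpha^2p=F'\phi-(\lambda+F)\phi'$. Eliminate $p$ and use $F''=-\kappa^2F$. The result is
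$$\lambda(N+\kappa^2)\phi+FN\phi=0,\qquad N=-\frac{d^2}{dy^2}+\alpha^2-\kappa^2,$$
where $N$ has Dirichlet conditions.

Suppose that $\phi\ne0$, and normalize $g=N\phi$ to have norm one. Then
$$\lambda w_1=-w_2,\qquad w_1=1+\kappa^2\langle N^{-1}g,g\rangle,\qquad w_2=\langle Fg,g\rangle .$$
The operator $N$ is normal. Its eigenvalues have imaginary part $-2\gamma k$ and real part at least $\rho=1+n^2+k^2$. Therefore
$$\operatorname{Re}w_1\ge1,\quad |\operatorname{Im}w_1|\le\frac{2\kappa^2\gamma|k|}{\rho^2},\quad \operatorname{Re}w_2\ge\frac{\gamma}{2\kappa},\quad|\operatorname{Im}w_2|\le\frac{\sqrt\rho}{\kappa}.$$
It follows that $\operatorname{Re}(w_2\bar w_1)\ge\gamma/(2\kappa)-2\kappa\gamma\ge0$, which contradicts $\operatorname{Re}\lambda>0$. So $\phi=0$, and then $p=0$ and $v=0$.

*Removing the weight.* Adding an imaginary number to $\gamma$ conjugates $K_\gamma$ and $K^0_\gamma$ by a unitary operator. Hence $I+K^0_\gamma$ is invertible on an open vertical strip containing $[0,1/2]$. On this strip, $(I+K_\gamma^0)^{-1}(I+K_\gamma)$ is a holomorphic compact perturbation of the identity, and it is invertible at $\gamma=1/2$. By the analytic Fredholm theorem [RS, Theorem VI.14], the set where it is not invertible is discrete. That set is also invariant under imaginary translations, so it is empty.

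Thus the right half-plane lies in the resolvent set of $M$. By (1), $P(\lambda-M)^{-1}$ continues the resolvent of $L$ holomorphically to this half-plane. Hence $L$ has no spectrum there.

Now reverse $u$, and rotate it through the angle $\pi$ about the $y$-axis. This operation fixes $u_0$, preserves the hypotheses, and replaces $L$ by an operator unitarily equivalent to $-L$. Hence $\sigma(L)\subseteq i\mathbb R$.

Finally, take the solenoidal fields $g(y)\chi(z-j)e^{ikz}e_x$, where $g$ is concentrated near $1/2$, $\chi$ is a wide bump, and $j$ is large. By (ii) these are approximate eigenvectors for $-ik\kappa^{-1}\cos(\kappa/2)$. Since $k\in\mathbb R$ is arbitrary, $\sigma(L)=i\mathbb R$. ∎

From now on $\kappa$ is fixed, small enough for Lemmas 3 and 4. On its own scale, the eddy will have the stream function
$$\Psi(X,Y)=-\tfrac12(Y-1)^2+\varepsilon H(X,Y),\qquad H=\frac{1+Y}{X^2+(1+Y)^2}\qquad(Y\ge-\tfrac12).$$
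Here $\Psi_X$ vanishes only for $X=0$. For small $\varepsilon>0$, the function $\Psi_Y(0,Y)=1-Y-\varepsilon(1+Y)^{-2}$ is strictly decreasing. So $\Psi$ has exactly one critical point $(0,Y_*)$, with $0<Y_*<1$. It is a nondegenerate maximum, since there
$$\Psi_{XX}=-\tau,\qquad\Psi_{XY}=0,\qquad \Psi_{YY}=-(1-\tau),\qquad \tau=2\varepsilon(1+Y_*)^{-3}.$$

Let $B(X,Y)$ be the $3\times3$ Jacobian of the field $(H_Y,-H_X,0)$. It is bounded and tends to zero at infinity. The Jacobian of $(\Psi_Y,-\Psi_X,0)$ is $\nabla u_0|_{y=0}+\varepsilon B$. At the critical point it equals
$$A_*=\begin{pmatrix}0&-(1-\tau)&0\\ \tau&0&0\\0&0&0\end{pmatrix}.$$

**Lemma 5.** *Let $0<\delta\le\min(\delta_0,1)$, and let $\varepsilon>0$ be sufficiently small. There are a wall $b$ and a Beltrami flow $u$ satisfying the two $\delta$-bounds of Theorem 1, and smooth functions $a(z)>0$ and $\theta(z)$, with $|a'|\le a^2$ and $a\to0$ as $|z|\to\infty$, such that the following hold. Put $s=x+\theta(z)$, taken in $[-\pi,\pi]$, and $(X,Y)=(s/a,\,y/a)$.*

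*(a) $|b|\le a/2$, and $|\nabla b|\le C\bigl(\varepsilon(1+|X|)^{-2}+a\bigr)$.*

*(b) $u=u_0+O(a)$ and $\nabla u=\nabla u_0+\varepsilon B(X,Y)+O(a)$. For each $k$, $\nabla^ku=O(a^{-k})$.*

*(c) Along trajectories of $u$, we have $(\dot X,\dot Y)=O(1+|X|+|Y|)$. Uniformly for bounded $(X,Y)$, we have $(\dot X,\dot Y)=(\Psi_Y,-\Psi_X)+O(a)$.*

*Proof.* First let $a$ be a small constant. Put
$$e=(-\sin\kappa a,0,\cos\kappa a),\qquad s=x+z\tan\kappa a,\qquad \nu_n=\Bigl(\frac{n^2}{\cos^2\kappa a}-\kappa^2\Bigr)^{1/2}.$$
For $-a/2\le y\le1$ define
$$H_a=a\sum_{n\ge1}e^{-an}\cos ns\;\frac{\sinh\nu_n(1-y)}{\sinh\nu_n},\qquad \psi=\kappa^{-2}\cos\kappa(y-a)+\varepsilon a^2H_a .$$
Then $e\cdot\nabla\psi=0$ and $\Delta\psi=-\kappa^2\psi$. Hence
$$U_a=\nabla\psi\times e+\kappa\psi\,e=u_0+\varepsilon a^2(\nabla H_a\times e+\kappa H_a\,e)\tag{4}$$
satisfies $\operatorname{curl}U_a=\kappa U_a$. It is tangent to the level surfaces of $\psi$, among which is $y=1$. Its mean over $x$ is $u_0$, and
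$$U_a\cdot\nabla s=\frac{\psi_y}{\cos\kappa a},\qquad U_a\cdot\nabla y=-\frac{\psi_s}{\cos\kappa a}.\tag{5}$$

We claim that for each $k\ge0$, uniformly in $|s|\le\pi$ and $-a/2\le y\le1$,
$$a^k\nabla_{s,y}^kH_a=(\nabla^kH)(s/a,\,y/a)+O(a).\tag{6}$$
Indeed, $\nu_n/n=1+O(a^2+n^{-2})$, and therefore
$$\Bigl|\partial_y^k\Bigl(\frac{\sinh\nu_n(1-y)}{\sinh\nu_n}-e^{-ny}\Bigr)\Bigr|\le C_k\,n^k(a^2+n^{-2})\,e^{2an/3}.$$
After summation, we may replace $H_a$ in (6) by
$$a\sum_{n\ge1}e^{-n(a+y)}\cos ns=a\operatorname{Re}\frac1{e^w-1},\qquad w=a+y+is .$$
The function $(e^w-1)^{-1}-w^{-1}$ is holomorphic for $|\operatorname{Im}w|<2\pi$, and $a\operatorname{Re}w^{-1}=H(s/a,y/a)$. This proves (6).

By (6), for small $\varepsilon$ we have $\psi_y\ge a/4$ on $|y|\le a/2$. So, for $|y_0|\le a/4$, the equation $\psi=\kappa^{-2}\cos\kappa(y_0-a)$ defines there a graph $y=\beta(s)$, with
$$|\beta-y_0|\le C\varepsilon a<a/4,\qquad |\beta'|\le C\varepsilon\bigl((1+|s|/a)^{-2}+a\bigr).$$
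The flux of $U_a$ through the section $\{\beta<y<1\}$ has negative derivative in $y_0$. Its flux through $\{0<y<1\}$ equals that of $u_0$. Also $\beta<0$ when $y_0=-a/4$, and $\beta>0$ when $y_0=a/4$. So exactly one $y_0$ gives the flux of $u_0$, and this $y_0$ depends smoothly on $a$. Call the resulting graph $\beta_a$. The circulation of $U_a$ at $y=1$ is that of $u_0$. Hence $U_a$ is the flow that Lemma 3 assigns to the wall $\beta_a(x+z\tan\kappa a)$.

Now let $a$ vary. Fix a small $a_0>0$, and divide $[0,\infty)$ into consecutive intervals $I_0,I_1,\dots$ of lengths $l_0,l_1,\dots$. Let $a(z)$ be even, and let it decrease from $2^{-j}a_0$ to $2^{-j-1}a_0$ on $I_j$, following a rescaled copy of one smooth profile that is flat at both ends. Put
$$\theta(z)=\int_0^z\tan\kappa a(z')\,dz',\qquad b(x,z)=\beta_{a(z)}(x+\theta(z)).$$
We consider only lengths so large that $|a'|\le a^2$ and $|a'\,\partial_a\beta_a|\le a$. Then (a) holds, with $C$ independent of $\varepsilon$ and $a_0$. For small $\varepsilon$ and $a_0$, we get $|b|+|\nabla b|\le\delta$. Let $u$ be the flow given by Lemma 3.

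On a section $z=z_0$, compare $u$ with $U_{a(z_0)}$, translated so that the two definitions of $s$ agree there. For each $j$ there is a number $l_j^*$ with the following property. If $l_{j-1},l_j,l_{j+1}\ge l^*_j$, where $l_{-1}=l_0$, then
$$|\nabla^k(u-U_{a(z_0)})|\le a(z_0)^2\quad\text{on }z=z_0\qquad(|z_0|\in I_j,\ \ k\le j+1).\tag{7}$$
To see this, suppose there were counterexamples in which these three lengths tend to infinity. Pass to a subsequence on which $a(z_0)$ converges, and translate $z_0$ and $\theta(z_0)$ to zero. The true walls and the comparison walls then converge in $C^\infty_{\rm loc}$ to the same wall. By Lemma 3, the two flows converge smoothly to the same flow, which is a contradiction.

Choose the lengths so that (7) holds for every $j$. Then (4), (6) and (7) give (b). For a given $k$, the sections not covered by (7) form a compact set, on which $u$ is smooth. The constants in the first two estimates of (b) do not depend on $\varepsilon$ or $a_0$, so the $\delta$-bound on $u$ also follows.

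Finally,
$$\dot X=a^{-1}u\cdot\nabla s-Xu_za'/a,\qquad \dot Y=a^{-1}u\cdot\nabla y-Yu_za'/a .$$
Thus (c) follows from (5), (6) and (7). ∎

Since $\Psi$ has no saddle point, nearby particles in this flow separate slowly.

**Lemma 6.** *The flow of Lemma 5 satisfies hypothesis (iii) of Lemma 4.*

*Proof.* Consider first a forward orbit of $(\dot X,\dot Y)=(\Psi_Y,-\Psi_X)$ that stays in $Y\ge-1/2$. We check that its linearization grows subexponentially.

If the orbit tends to infinity, then the Jacobian along it tends to a nilpotent matrix, and this suffices. Otherwise the orbit has a limit point. If that point is the strict maximum of $\Psi$, the orbit is stationary, and $e^{tA_*}$ is bounded. If the point is regular, the level set of $\Psi$ near it is a single arc, so the orbit is periodic. The monodromy matrix of a periodic orbit of a planar Hamiltonian system is unipotent.

Fix $\eta>0$. We claim that there is an $m$ such that every point with $|z|\ge m$ has a time $t\in[1,m]$ at which $\|D\Phi_t\|\le e^{\eta t}$. If not, take a counterexample for each $m$, and pass to a subsequence. There are two cases.

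Suppose that the initial values of $(X,Y)$ converge. By Lemma 5(b,c), the matrices $A$ along these trajectories converge, locally uniformly in time, to the Jacobian along a planar orbit as above.

Suppose instead that the initial values tend to infinity. By (c), so does $(X,Y)$, uniformly on bounded time intervals. Since $\dot y=O(a)$, the matrices $A$ converge along a subsequence to a constant value of $\nabla u_0$, which is nilpotent.

In either case the limiting fundamental matrix grows subexponentially. But its norm is at least $e^{\eta t}$ for every $t\ge1$. This contradiction proves the claim.

Every trajectory crosses $|z|\le m$ once, in a bounded time. Concatenating the intervals supplied by the claim gives $\|D\Phi_t\|_\infty\le C_\eta e^{\eta t}$ for $t\ge0$. For negative times use $\|D\Phi_t^{-1}\|\le\|D\Phi_t\|^2$, which holds because $\det D\Phi_t=1$. ∎

The wave vector $\xi$ and the amplitude $w$ of a short wave obey, along trajectories, the system of [FV] and [LH]:
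$$\dot\xi=-A^\top\xi,\qquad \dot w=-Aw+2\,\frac{\xi\cdot Aw}{|\xi|^2}\,\xi .\tag{8}$$
It conserves $\xi\cdot w$. The next lemma is the elliptical instability of Pierrehumbert [P] and Bayly [B]; see also Waleffe [Wa], who reduced it to a scalar equation. We include a proof for the very elongated ellipses needed here.

**Lemma 7.** *Let $A=A_*$, with $\tau>0$ sufficiently small. There are $\mu>0$ and a nonvanishing periodic solution $\xi_*$ of the first equation in (8) with the following properties. The propagator of the second equation from time $t'$ to time $t\ge t'$ has norm at most $Ce^{\mu(t-t')}$. Some solution $w_*\perp\xi_*$ satisfies $|w_*(t)|\ge ce^{\mu t}$.*

*Proof.* Put $g=\tau\cos^2\vartheta+(1-\tau)\sin^2\vartheta$, and let $\dot\vartheta=g$. Then
$$\xi_*=\bigl(-g^{-1/2}\sin\vartheta,\ g^{-1/2}\cos\vartheta,\ 3^{-1/2}\bigr)$$
solves the first equation. Write $\xi=\xi_*$. For $w\perp\xi$ use the coordinates
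$$q=\xi_1w_2-\xi_2w_1,\qquad r=\xi_1w_1+\xi_2w_2=-\xi_3w_3.$$
We have $\xi\cdot A_*w=-gq+\dot gr/(2g)$ and $|\xi|^2=(g+3)/(3g)$. So (8) becomes
$$\dot q=-r,\qquad \frac{d}{dt}\bigl((g+3)r\bigr)=2g^2q.$$
With primes denoting derivatives in $\vartheta$, this is
$$(pq')'+2gq=0,\qquad p=g(g+3).$$

Let $q_1,q_2$ be the solutions for which $(q,pq')$ equals $(1,0)$ and $(0,1)$ at $\vartheta=0$. The coefficients are even and $\pi$-periodic. Hence the period map has determinant one and trace
$$2+4\,(q_2\,pq_1')(\pi/2).$$

On $[0,\pi/2]$ the function $g$ increases. While $q_1$ remains positive we have $q_1\le1$, and so $pq_1'\ge-2g\vartheta$. Thus $q_1'\ge-2\vartheta/3$. It follows that on this whole interval
$$0<c_0:=1-\pi^2/12\le q_1\le1 .$$
Since $q_2=q_1\int_0^\vartheta (pq_1^2)^{-1}$, we obtain
$$(pq_1')(\pi/2)\le-\frac{c_0\pi}2,\qquad q_2(\pi/2)\ge\frac{c_0}4\int_0^{\pi/2}\frac{d\vartheta}g=\frac{c_0\pi}{8\sqrt{\tau(1-\tau)}}.$$
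For small $\tau$ the trace is therefore less than $-2$. The Floquet exponents on $\xi_*^\perp$ are then $\pm\mu$, with $\mu>0$. The remaining exponent is zero, because $\xi\cdot w$ is conserved. ∎

Fix $\varepsilon$ small enough for Lemmas 5 and 7. We transfer this growth to $e^{tL}$ by geometric optics, as in [FV] and [LH], keeping track of the wavelength.

**Lemma 8.** *For the flow of Lemma 5 there is a $c>0$ with the following property. Given $\eta>0$, for each sufficiently large $T$ there is a divergence free $v\in C_c^\infty(\Omega_b)$ such that*
$$\|v\|=1,\qquad \|e^{TL}v\|\ge c\,e^{\mu T},\qquad \|v\|_{H^k}\le C_{k}\,e^{k\eta T}\quad(k\ge0).$$

*Proof.* Choose a section on which $a=T^{-5}$. Take the ball of radius $T^{-10}$ about the point of that section where $(X,Y)=(0,Y_*)$. We follow the trajectories from this ball for $0\le t\le T$.

Since $|a'|\le a^2$, the value of $a$ stays comparable to $T^{-5}$. Near the critical point, $(\Psi(0,Y_*)-\Psi)^{1/2}$ is comparable to the distance from it. This quantity is initially $O(T^{-5})$, and by Lemma 5(c) it changes at a rate $O(T^{-5})$. Hence it remains $O(T^{-4})$. As $e^{tA_*}$ is bounded, we get
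$$A=A_*+O(T^{-4}),\qquad D\Phi_t=e^{tA_*}+O(T^{-3}).$$
Differentiating the variational equation and using Lemma 5(b), we see that each higher derivative of $\Phi_t$ on the ball, and of its inverse, is bounded by a power of $T$.

Write $D_t=\partial_t+u\cdot\nabla$. Let $D_tS=0$, where $S$ is initially linear on the ball, with gradient $\xi_*(0)$. Then $\xi=\nabla S$ solves the first equation in (8), and $\xi=\xi_*(t)+O(T^{-3})$. By Gronwall's inequality, the propagator of the second equation differs from that of Lemma 7 by
$$O\bigl(T^{-2}e^{\mu(t-t')}\bigr).\tag{9}$$

Put $h=e^{-\eta T}$. Let $\chi$ be a fixed bump function rescaled to the ball, and choose a vector $d$ with $\xi_*(0)\times d=w_*(0)$. Before normalization, our initial field is
$$v=-ih\operatorname{curl}\bigl(e^{iS/h}\chi d\bigr)=e^{iS/h}\bigl(\chi w_*(0)-ih\,\nabla\chi\times d\bigr).$$
For large $T$, its norm is comparable to $\|\chi\|$, and hence to $T^{-15}$. Also $\|v\|_{H^k}\le C_kh^{-k}\|v\|$.

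Fix an integer $N>2/\eta$. We construct
$$V=e^{iS/h}\sum_{j=0}^Nh^jw_j,\qquad \Pi=e^{iS/h}\sum_{j=0}^Nh^{j+1}p_j$$
by solving
$$D_tw_j+Aw_j+i\xi p_j+\nabla p_{j-1}=0,\qquad i\xi\cdot w_j+\operatorname{div}w_{j-1}=0 .$$
Terms with index $-1$ are zero. Initially $w_0=\chi w_*(0)$, $w_1=-i\nabla\chi\times d$, and the other $w_j$ vanish. The constraints hold initially because $\operatorname{div}v=0$. They persist if we define
$$i|\xi|^2p_j=-2\,\xi\cdot Aw_j-\xi\cdot\nabla p_{j-1}-iD_t\operatorname{div}w_{j-1}.$$

With this choice, $w_j$ solves the amplitude equation in (8), with a source that is linear in derivatives of $w_{j-1}$ and $p_{j-1}$. It is supported in the transported ball. Differentiate these equations in Lagrangian coordinates, and use (9) and Duhamel's formula. Induction on $j$ and on the order of differentiation shows that each derivative of $w_j$ and $p_j$ is $O(T^Ce^{\mu t})$, where $C$ depends on $j$ and on the order. Moreover, (9) gives $\|w_0(T)\|\ge ce^{\mu T}\|\chi\|$.

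The errors are
$$D_tV+AV+\nabla\Pi=h^{N+1}e^{iS/h}\nabla p_N,\qquad \operatorname{div}V=h^Ne^{iS/h}\operatorname{div}w_N .$$
At each time $V$ has compact support in the interior of a slab of unit length. So the Poincaré inequality on that slab gives $\|QV\|\le C\|\operatorname{div}V\|$. Since
$$(\partial_t-M)V=D_tV+AV-\kappa u\times QV,$$
it follows that $\|P(\partial_t-M)V\|\le CT^Ch^Ne^{\mu T}$. By (1) and the bound $\|e^{tL}\|\le e^{2t}$,
$$\bigl\|e^{TL}v-e^{iS/h}w_0(T)\bigr\|\le CT^C\bigl(h+h^Ne^{2T}\bigr)e^{\mu T}=o\bigl(e^{\mu T}\|\chi\|\bigr).$$
Dividing $v$ by its norm completes the proof. ∎

*Proof of Theorem 1.* We may assume that $\delta\le\min(\delta_0,1)$. Take the wall and the flow of Lemma 5, with $\varepsilon$ as fixed above. They satisfy the $\delta$-bounds, and both $b$ and $u-u_0$ are $O(a)$, so they tend to zero at the ends.

Hypothesis (i) of Lemma 4 is clear. By Lemma 5(a), the translated walls tend to zero uniformly and their gradients tend to zero in measure. On compact subsets of $\Omega_0$ we have $Y\to\infty$ under translation, so Lemma 5(b) gives the rest of (ii). Hypothesis (iii) is Lemma 6. Hence $\sigma(L)=i\mathbb R$.

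Lemma 8 gives $\|e^{tL}\|\ge ce^{\mu t}$ for large $t$. After decreasing $c$, this holds for all $t\ge0$. ∎

When the spectrum fails to control a semigroup, it sometimes still controls the orbits of smooth vectors. The last result shows that no amount of Sobolev regularity restores the principle of linear stability here. Let $\mathcal X$ be the closure of the real divergence free fields in $C_c^\infty(\Omega_b)$, taken in the Fréchet space $\bigcap_kH^k(\mathbb T\times\mathbb R^2)$. The category argument is standard; Dai [D] uses it for the growth of Sobolev norms near a different steady flow. Below, the norm that grows is the energy norm.

**Theorem 9.** *For the spectrally stable flow constructed in Theorem 1, a residual set of $v\in\mathcal X$ satisfies*
$$\limsup_{t\to\infty}\frac1t\log\|e^{tL}v\|_{L^2}\ge\mu .$$

*Proof.* Let $\mu'<\mu$. Suppose that the set of $v\in\mathcal X$ with $\sup_{t\ge0}e^{-\mu't}\|e^{tL}v\|<\infty$ is not meagre. By the Banach–Steinhaus theorem, there are $k$ and $C$ such that
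$$\|e^{tL}v\|\le Ce^{\mu't}\|v\|_{H^k}\qquad(v\in\mathcal X,\ t\ge0).$$
Choose $\eta>0$ with $k\eta<\mu-\mu'$, and apply this inequality to the real and imaginary parts of the fields in Lemma 8. We obtain $ce^{\mu T}\le Ce^{(\mu'+k\eta)T}$ for all large $T$, which is impossible. So the set is meagre. Now let $\mu'$ increase to $\mu$ along a sequence. ∎
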